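# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR THE SMOOTHED MAXIMUM LIKELIHOOD ESTIMATOR IN THE CURRENT STATUS MODEL

Claude

*Autonomous unpublished manuscript*

Groeneboom, Jongbloed and Witte (2010) showed that kernel smoothing of the maximum likelihood estimator (MLE) in the current status model gives an asymptotically normal estimator with rate $n^{2/5}$. We give an elementary proof, based on one straight line drawn under the cumulative sum diagram. This line bounds all remainder terms in terms of the maximum of a random walk with negative drift. No entropy bounds, strong approximations or earlier asymptotic results on the MLE are used. The proof needs only local assumptions and covers all bandwidths $h\to0$ with $nh^3\to\infty$. We also recover the limit theorems for the density, the hazard rate and the maximum smoothed likelihood estimator.

## 1. Introduction.

In many studies of the time $X$ until some event, each subject is inspected only once, and one learns only whether the event has already occurred. This is the *current status model*. The nonparametric MLE of the distribution function $F_0$ of $X$ is a step function, converging at rate $n^{1/3}$ to a nonnormal limit [see Groeneboom and Wellner (1992)]. Groeneboom, Jongbloed and Witte (2010), henceforth GJW, studied two smooth alternatives: the smoothed maximum likelihood estimator (SMLE) and the maximum smoothed likelihood estimator (MSLE). Both are asymptotically normal at rate $n^{2/5}$. The harder result is the one for the SMLE, their Theorem 4.2, because this estimator averages a nonlinear function of the data.

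The proof in GJW replaces the kernel weight by a random step function, adapted to the jumps of the MLE. To control the error, it uses the uniform rate of the MLE, a bound on the spacings of its jumps, and entropy bounds for two classes of functions. Groeneboom and Jongbloed (2014, Sections 11.2 and 11.3) work with $L_2$-bounds instead, which they derive from tail bounds for the inverse process. The step function construction is also the basis of later work on the Cox model [Lopuhaä and Musta (2016)] and on monotone regression [Groeneboom and Jongbloed (2023)].

In other monotone models there is a second route, suggested by Mammen (1991) and followed by, e.g., Wang and Woodroofe (2007) and Durot and Lopuhaä (2014). One integrates by parts and applies a theorem of the type of Kiefer and Wolfowitz (1976), which says that a cumulative sum diagram is uniformly close to its convex minorant. The work then lies in proving that theorem. Pal and Woodroofe (2006) have a version for regression with random design. The general version of Durot and Lopuhaä (2014) rests on localization and an approximating process, and they note that it does not cover current status data. Pointwise moment bounds in a related setting are derived by strong approximation in Lopuhaä and Musta (2017).

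In this paper, we take the integration by parts from the second route, but do without the uniform theorem. A first moment bound at each point suffices, and it follows from the fact that a line below the diagram is also below its convex minorant. The same line controls the error due to the randomness of the inspection times. Its position is estimated by the classical exponential martingale bound for the maximum of a random walk [see Kingman (1964)]. Exponential martingales were already applied to this model in Groeneboom and Wellner (1992, Lemma 5.9). What we have not found elsewhere is the reduction of both remainder terms to this one maximum.

Section 2 contains the notation and the standard facts that we use. The main theorem is proved in Section 3. For completeness, Section 4 treats the MSLE, by a condensed form of the tangent line argument of GJW. Section 5 has some closing comments, and two lemmas are proved in the Appendix.

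## 2. The current status model.

We observe independent copies $(T_i,\Delta_i)$, $1\le i\le n$, of $(T,\Delta)$, where $\Delta=1_{\{X\le T\}}$ and $T$ is independent of $X\geq 0$. The variable $T$ has distribution function $G$ and density $g$ on $[0,\infty)$. Given the $T_i$, the $\Delta_i$ are independent Bernoulli variables with means $F_0(T_i)$. Let $\mathbb P_n$ be the empirical measure of the observations, and put

$$\mathbb G_n(x)=\frac1n\sum_{i=1}^n1_{\{T_i\le x\}},\qquad \mathbb G_{n,1}(x)=\frac1n\sum_{i=1}^n\Delta_i1_{\{T_i\le x\}},\qquad G_1(x)=\int_0^xF_0\,dG.$$

The cumulative sum diagram consists of the points $(\mathbb G_n(y),\mathbb G_{n,1}(y))$, $y\ge0$. The MLE $\hat F_n$ at $T_i$ is the left derivative at $\mathbb G_n(T_i)$ of the greatest convex minorant of this diagram [Groeneboom and Wellner (1992)]. It is extended to a nondecreasing right-continuous step function, equal to zero to the left of all $T_i$. So the height of the minorant at $\mathbb G_n(y)$ is

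$$H_n(y)=\int_{[0,y]}\hat F_n\,d\mathbb G_n .$$

Throughout, $t>0$ is fixed and the following conditions are in force.

(K) The kernel $k$ is a symmetric probability density with support $[-1,1]$, twice continuously differentiable on $\mathbb R$.

(L) In a neighborhood of $t$, $F_0$ has a density $f_0$ that is bounded and bounded away from zero, and $g$ is Lipschitz and bounded away from zero.

Condition (K) is condition (K.1) of GJW. They further assume that on the whole support $[0,M_0]$ of $F_0$, the densities $f_0$ and $g$ are bounded away from zero and $g'$ is bounded. In each of their limit theorems, $f_0$ is differentiable near $t$ and the hypotheses force $t<M_0$. Hence their assumptions imply (L).

Write $k_h(u)=h^{-1}k(u/h)$, $m_2(k)=\int u^2k(u)\,du$ and $\lambda_0=f_0/(1-F_0)$. With superscript $(j)$ denoting the $j$th derivative, let

$$v_j=\frac{F_0(t)(1-F_0(t))}{g(t)}\int k^{(j)}(u)^2\,du,\qquad j=0,1.$$

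Apart from the Lindeberg central limit theorem and the maximal inequality for supermartingales, we need three standard facts. First, by Dvoretzky, Kiefer and Wolfowitz (1956),

$$\|\mathbb G_n-G\|_\infty+\|\mathbb G_{n,1}-G_1\|_\infty=O_p(n^{-1/2}).\tag{2.1}$$

Second, if $\varphi$ is right continuous with compact support and total variation $\mathrm{TV}(\varphi)$, integration by parts gives

$$\Big|\int\varphi\,d(\mathbb G_n-G)\Big|\le\|\mathbb G_n-G\|_\infty\,\mathrm{TV}(\varphi),\tag{2.2}$$

and likewise for $\mathbb G_{n,1}-G_1$. Third, if $\varphi$ is twice differentiable near $t$, Taylor's formula gives

$$(k_h*\varphi)(t)=\varphi(t)+\tfrac12h^2m_2(k)\varphi''(t)+o(h^2),\qquad h\to0.\tag{2.3}$$

## 3. Smoothed maximum likelihood estimation.

Let $K$ be the distribution function of $k$. The SMLE is

$$\hat F_n^{\rm SM}(x)=\int K\Big(\frac{x-u}h\Big)\,d\hat F_n(u)=(k_h*\hat F_n)(x).$$

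The density and hazard rate are estimated by $\hat f_n^{\rm SM}=k_h'*\hat F_n$ and $\hat\lambda_n^{\rm SM}=\hat f_n^{\rm SM}/(1-\hat F_n^{\rm SM})$.

The vertical distance between the diagram and its minorant is

$$D_n(x)=\mathbb G_{n,1}(x)-H_n(x)=\int_{u\le x}(\delta-\hat F_n(u))\,d\mathbb P_n(u,\delta).$$

We compare it with a quantity that does not involve the MLE:

$$R_n(x)=\max_{y\ge0}\big\{\mathbb G_{n,1}(x)-\mathbb G_{n,1}(y)-F_0(x)(\mathbb G_n(x)-\mathbb G_n(y))\big\}.$$

This is the distance by which the line of slope $F_0(x)$ through $(\mathbb G_n(x),\mathbb G_{n,1}(x))$ must be lowered to lie below the whole diagram.

LEMMA 3.1. *For all $x,y\ge0$,*

$$0\le D_n(x)\le R_n(x),\tag{3.1}$$

$$(\hat F_n(y)-F_0(x))(\mathbb G_n(x)-\mathbb G_n(y))\le R_n(x).\tag{3.2}$$

PROOF. The lowered line is a convex minorant of the diagram, so it lies below the greatest one:

$$\mathbb G_{n,1}(x)-R_n(x)+F_0(x)(\mathbb G_n(y)-\mathbb G_n(x))\le H_n(y)\le\mathbb G_{n,1}(y).$$

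Taking $y=x$ gives (3.1). Since $\hat F_n$ is nondecreasing, we also have

$$\hat F_n(y)(\mathbb G_n(x)-\mathbb G_n(y))\le H_n(x)-H_n(y)\le\mathbb G_{n,1}(x)-H_n(y).$$

Inserting the lower bound for $H_n(y)$ gives (3.2). □

Given the $T_i$, the variable $nR_n(x)$ is the maximum of a two-sided random walk that drifts downward in both directions. This yields the next lemma, whose short proof is in the Appendix.

LEMMA 3.2. *Uniformly for $x$ in a neighborhood of $t$, we have $\mathrm ER_n(x)=O(n^{-2/3})$.*

These two lemmas are all we need for the main theorem.

THEOREM 3.3. *Assume* (K) *and* (L), *and let $h\to0$ and $nh^3\to\infty$. Then, for $j=0,1$,*

$$\sqrt{nh^{2j+1}}\,\big(k_h^{(j)}*(\hat F_n-F_0)\big)(t)\rightsquigarrow\mathcal N(0,v_j).$$

PROOF. Put $e_n=\hat F_n-F_0$ and $I=[t-h,t+h]$. Let $\psi(u)=k^{(j)}((t-u)/h)/g(u)$ on $I$, and $\psi=0$ elsewhere. For small $h$, the function $\psi$ is Lipschitz on $\mathbb R$, with $\|\psi\|_\infty=O(1)$ and $\|\psi'\|_\infty=O(1/h)$. The variable in the theorem equals $\sqrt{n/h}\int\psi e_n\,dG$, and

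$$\int\psi e_n\,dG=\frac1n\sum_{i=1}^n\psi(T_i)(\Delta_i-F_0(T_i))-\int\psi\,dD_n-\int\psi e_n\,d(\mathbb G_n-G).\tag{3.3}$$

The summands in the first term are independent, centered and uniformly bounded. After multiplication by $\sqrt{n/h}$, this term has variance

$$h^{-1}\int\psi^2F_0(1-F_0)\,dG\longrightarrow v_j.$$

As $nh\to\infty$, it converges in distribution to $\mathcal N(0,v_j)$ by Lindeberg's theorem.

For the second term, integration by parts, (3.1) and Lemma 3.2 give

$$\mathrm E\Big|\int\psi\,dD_n\Big|=\mathrm E\Big|\int_I\psi'(x)D_n(x)\,dx\Big|\le\|\psi'\|_\infty\int_I\mathrm ER_n(x)\,dx=O(n^{-2/3}).$$

For the third term, apply (3.2) with $(x,y)=(t-2h,t-h)$ and with $(x,y)=(t+2h,t+h)$. In both cases $|\mathbb G_n(x)-\mathbb G_n(y)|=hg(t)(1+o_p(1))$ by (2.1), and $R_n(x)=O_p(n^{-2/3})=o_p(h^2)$. Therefore

$$F_0(t-2h)-o_p(h)\le\hat F_n(t-h)\le\hat F_n(t+h)\le F_0(t+2h)+o_p(h).$$

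Since $\hat F_n$ is monotone and $F_0$ is Lipschitz near $t$, both the supremum of $|e_n|$ and the variation of $e_n$ on $I$ are $O_p(h)$. As $\mathrm{TV}(\psi)=O(1)$, it follows that $\mathrm{TV}(\psi e_n)=O_p(h)$. By (2.1) and (2.2), the third term is $O_p(hn^{-1/2})$.

After multiplication by $\sqrt{n/h}$, the last two terms of (3.3) are thus $O_p((nh^3)^{-1/6}+h^{1/2})=o_p(1)$. □

Adding the bias gives Theorem 4.2, Theorem 4.3 and Corollary 4.4 of GJW.

COROLLARY 3.4. *Assume* (K) *and* (L). *Let $c>0$ and $b=f_0'$.*

(i) *If $F_0$ is twice differentiable near $t$ and $h=cn^{-1/5}$, then*

$$n^{2/5}(\hat F_n^{\rm SM}(t)-F_0(t))\rightsquigarrow\mathcal N\big(\tfrac12c^2m_2(k)b(t),\ c^{-1}v_0\big).$$

(ii) *If $F_0$ is three times differentiable near $t$ and $h=cn^{-1/7}$, then*

$$n^{2/7}(\hat f_n^{\rm SM}(t)-f_0(t))\rightsquigarrow\mathcal N\big(\tfrac12c^2m_2(k)b'(t),\ c^{-3}v_1\big),$$

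$$n^{2/7}(\hat\lambda_n^{\rm SM}(t)-\lambda_0(t))\rightsquigarrow\mathcal N\Big(\tfrac12c^2m_2(k)\frac{b'(t)+\lambda_0(t)b(t)}{1-F_0(t)},\ \frac{c^{-3}v_1}{(1-F_0(t))^2}\Big).$$

PROOF. The first two limits follow from Theorem 3.3 and (2.3), applied to $F_0$ and $f_0$, respectively. For $h=cn^{-1/7}$, the case $j=0$ of the theorem and (2.3) show that $n^{2/7}(\hat F_n^{\rm SM}(t)-F_0(t))\to\frac12c^2m_2(k)b(t)$ in probability. Since $F_0(t)<1$ by (L), the third limit now follows from the identity

$$\frac{f}{1-F}-\lambda_0=\frac{(f-f_0)+\lambda_0(F-F_0)}{1-F}.\tag{3.4}$$

□

REMARK 3.1. Each limit has the form $\mathcal N(\frac12c^2m_2(k)\beta,\ c^{-2j-1}w)$. If $\beta\ne0$, the asymptotic mean squared error $\frac14c^4m_2(k)^2\beta^2+c^{-2j-1}w$ is minimal at

$$c=\Big\{\frac{(2j+1)w}{m_2(k)^2\beta^2}\Big\}^{1/(2j+5)}.$$

These are the optimal constants (4.5)–(4.7) of GJW.

## 4. Maximum smoothed likelihood estimation.

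For the MSLE, the diagram is smoothed before the convex minorant is taken. For $x\ge h$, let

$$\hat g_n(x)=\int k_h(x-u)\,d\mathbb G_n(u),\qquad\hat g_{n,1}(x)=\int k_h(x-u)\,d\mathbb G_{n,1}(u).$$

For $0\le x<h$, GJW replace $k(u)$ by the boundary kernel

$$\frac{\nu_2-\nu_1u}{\nu_0\nu_2-\nu_1^2}\,k(u)1_{(-1,x/h)}(u),\qquad\nu_i=\int_{-1}^{x/h}u^ik(u)\,du.$$

We use only that these kernels vanish outside $[-1,1]$ and are uniformly bounded. The bound holds because the denominator is continuous in $x/h\in[0,1]$ and positive by the Cauchy–Schwarz inequality.

Let $\hat G_n$ and $\hat G_{n,1}$ be the integrals of $\hat g_n$ and $\hat g_{n,1}$, starting from zero. The MSLE $\hat F_n^{\rm MS}(x)$ is the right slope, at abscissa $\hat G_n(x)$, of the lower convex hull of the curve $y\mapsto(\hat G_n(y),\hat G_{n,1}(y))$. Its derivative is $\hat f_n^{\rm MS}$, and $\hat\lambda_n^{\rm MS}=\hat f_n^{\rm MS}/(1-\hat F_n^{\rm MS})$.

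The next lemma is a local version of Corollary 3.4 of GJW; see van der Vaart and van der Laan (2003) for an analogue in density estimation. It is proved in the Appendix.

LEMMA 4.1. *Let $F_0$ and $g$ be continuously differentiable near $t$, and let $h\to0$ and $nh^4\to\infty$. Then $\hat g_n(t)\to g(t)$ and $\hat g_n'(t)\to g'(t)$ in probability. Moreover, with probability tending to one, $\hat F_n^{\rm MS}=\hat g_{n,1}/\hat g_n$ on a fixed neighborhood of $t$.*

From this we obtain Theorem 3.5, Theorem 3.6 and Corollary 3.7 of GJW.

THEOREM 4.2. *Corollary 3.4 holds with* SM *replaced by* MS *and with*

$$b=f_0'+2f_0g'/g,$$

*provided that near $t$ the density $g$ is twice differentiable in part* (i) *and three times differentiable in part* (ii). *The same limits hold for the estimators based on $\hat g_{n,1}/\hat g_n$.*

PROOF. Put $N_n=\hat g_{n,1}-F_0\hat g_n$. By Lemma 4.1, with probability tending to one we have, near $t$,

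$$\hat F_n^{\rm MS}-F_0=\frac{N_n}{\hat g_n},\qquad\hat f_n^{\rm MS}-f_0=\frac{N_n'}{\hat g_n}-\frac{N_n\hat g_n'}{\hat g_n^2}.\tag{4.1}$$

Let $j=0$ in part (i) and $j\in\{0,1\}$ in part (ii). With $g_1=F_0g$, we have $\mathrm EN_n=k_h*g_1-F_0\,(k_h*g)$ and $g_1''-F_0g''=gb$. Applying (2.3) to $g_1$ and $g$, and in part (ii) also to their derivatives, gives

$$\mathrm EN_n^{(j)}(t)=\tfrac12h^2m_2(k)(gb)^{(j)}(t)+o(h^2).$$

Further, $N_n^{(j)}(t)$ is the average of $n$ independent copies of

$$Y=k_h^{(j)}(t-T)(\Delta-F_0(t))-jf_0(t)k_h(t-T).$$

Here $|Y|=O(h^{-j-1})$ and $h^{2j+1}\operatorname{Var}Y\to g(t)^2v_j$. So, by Lindeberg's theorem,

$$\sqrt{nh^{2j+1}}\,\big(N_n^{(j)}(t)-\mathrm EN_n^{(j)}(t)\big)\rightsquigarrow\mathcal N(0,g(t)^2v_j).$$

Together with (4.1), this proves (i).

In part (ii), it follows that $n^{2/7}N_n(t)\to\frac12c^2m_2(k)g(t)b(t)$ in probability. The limit for the density then follows from (4.1) and $\{(gb)'-g'b\}/g=b'$. The limit for the hazard rate follows from (3.4). □

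The optimal bandwidths are again given by Remark 3.1. For the hazard rate, this supplies a factor 3 that is missing in formula (3.13) of GJW.

## 5. Discussion.

The proof of Theorem 3.3 uses only two properties of the MLE: it is monotone, and it is the slope of the greatest convex minorant. Its jump points never appear, and its consistency is not needed in advance. The weight $\psi$ stays deterministic, and the only random integrand, $\psi e_n$, is handled by its total variation. This is why no entropy calculation is required.

The condition $nh^3\to\infty$ says precisely that the standard deviation $(nh)^{-1/2}$ is of smaller order than the error $n^{-1/3}$ of the MLE. The theorem therefore covers undersmoothing throughout this range, and it does so without any derivative of $f_0$.

The argument does depend on an explicit diagram with conditionally independent increments. It does not apply as it stands to interval censoring, case 2, where the diagram depends on the estimator itself.

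## APPENDIX: PROOFS OF THE TWO LEMMAS

PROOF OF LEMMA 3.2. Fix $x$ and $\varepsilon\in(0,1]$, and condition on the $T_i$. Make two lists. The first contains the observations with $T_i>x$, in increasing order of $T_i$; for these, put $Z_i=F_0(T_i)-\Delta_i$. The second contains the others, in decreasing order; for these, put $Z_i=\Delta_i-F_0(T_i)$.

Since $F_0$ is monotone, $nR_n(x)$ is the largest partial sum, along either list and allowing the empty sum, of the terms

$$Z_i-|F_0(T_i)-F_0(x)|\ \le\ (Z_i-\varepsilon)+\varepsilon1_{\{|F_0(T_i)-F_0(x)|\le\varepsilon\}}.$$

Let $W_1,W_2\ge0$ be the largest partial sums of the $Z_i-\varepsilon$ along the two lists. Then

$$nR_n(x)\le W_1+W_2+\varepsilon\,\#\{i:|F_0(T_i)-F_0(x)|\le\varepsilon\}.$$

The $Z_i$ are independent and centered, with $|Z_i|\le1$. As $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathrm Ee^{\varepsilon(Z_i-\varepsilon)}\le1$. So along each list, the partial products of the $e^{\varepsilon(Z_i-\varepsilon)}$ form a nonnegative supermartingale starting at 1. By the maximal inequality, such a process reaches level $s$ with probability at most $1/s$. Hence $P(W_l\ge w)\le e^{-\varepsilon w}$ and $\mathrm EW_l\le1/\varepsilon$ for $l=1,2$. Taking the expectation over the $T_i$ gives

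$$\mathrm ER_n(x)\le\frac2{n\varepsilon}+\varepsilon\,P(|F_0(T)-F_0(x)|\le\varepsilon).$$

By (L) and the monotonicity of $F_0$, the last probability is $O(\varepsilon)$ as $\varepsilon\to0$, uniformly for $x$ near $t$. Now take $\varepsilon=n^{-1/3}$. □

PROOF OF LEMMA 4.1. Choose $\eta>0$ such that $J=[t-2\eta,t+2\eta]$ lies in an open interval on which $f_0$ and $g'$ are continuous and $f_0,g>0$. For small $h$ and $j=0,1$, (2.1) and (2.2) give

$$\sup_J\big|\hat g_n^{(j)}-k_h*g^{(j)}\big|=O_p(n^{-1/2}h^{-j-1})=o_p(1).$$

The same holds for $\hat g_{n,1}$, with $g_1=F_0g$ in place of $g$. So these estimators and their first derivatives are uniformly consistent on $J$. For $r_n=\hat g_{n,1}/\hat g_n$, it follows that $r_n\to F_0$ and $r_n'\to f_0$ uniformly on $J$, in probability. In particular, with probability tending to one, $\hat g_n>0$ and $r_n$ is increasing on $J$.

Also $\hat G_n\to G$ and $\hat G_{n,1}\to G_1$ uniformly on $[0,\infty)$, in probability. Indeed, on $[0,h]$ both are bounded by a constant times $\mathbb G_n(2h)=o_p(1)$. Beyond $h$, their increments are those of $k_h*\mathbb G_n$ and $k_h*\mathbb G_{n,1}$, which converge uniformly by (2.1) and the uniform continuity of $G$ and $G_1$.

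For $|x-t|\le\eta$, the height of the curve at parameter $y$ above its tangent at parameter $x$ is

$$B_n(x,y)=\hat G_{n,1}(y)-\hat G_{n,1}(x)-r_n(x)(\hat G_n(y)-\hat G_n(x)).$$

For $y\in J$, this equals $\int_x^y(r_n(u)-r_n(x))\hat g_n(u)\,du$, which is nonnegative on the event just described. For $y\notin J$, it converges in probability, uniformly in $x$ and $y$, to

$$\int_x^y(F_0(u)-F_0(x))\,dG(u)\ge\tfrac12\eta^2\min_Jf_0\,\min_Jg>0.$$

So, with probability tending to one, all these tangents lie below the whole curve. The lower convex hull then coincides with the curve for $|x-t|\le\eta$, and its slope is $r_n(x)$ for $|x-t|<\eta$. □
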